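\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sc}{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Id}{Id}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}

\title[Alexander and Thurston norms via linear independence]{Alexander and Thurston norms of descending HNN extensions of free groups, via linear independence}
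\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Funke and Kielak: for a descending HNN extension of a finitely generated free group, the Alexander semi-norms of McMullen and Harvey are bounded above by the Thurston semi-norm, with equality on fibred classes.

The upper bound, the monotonicity of the Alexander semi-norms, and the fibred case all follow from one statement about linear independence in free modules, which we prove directly. No universal fields of fractions or specialisations are needed.
\end{abstract}

\maketitle

\section{Introduction}

The universal $L^2$-torsion of Friedl and L\"uck \cite{FL17} is an invariant of finite $L^2$-acyclic complexes. When the fundamental group is torsion-free and satisfies the Atiyah Conjecture, it determines a formal difference of polytopes, and taking widths gives a function on the first cohomology. For aspherical $3$-manifolds other than the solid torus, this function is the semi-norm of Thurston \cite{Thu86}. McMullen \cite{McM02} bounded Thurston's semi-norm from below in terms of the Alexander semi-norm $\delta_0$, and Harvey \cite{Har05,Har06} refined this bound to a sequence $\delta_0,\delta_1,\delta_2,\dots$ coming from the rational derived series.

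Funke and Kielak \cite{FK18} used the universal $L^2$-torsion to define a Thurston semi-norm $\|\cdot\|_T$ for the descending HNN extension $F_n*_g$ along a monomorphism $g\colon F_n\to F_n$, where $n\geq1$. The purpose of this note is to give a simpler proof of their comparison theorem.

\begin{mainthm}[Funke--Kielak]
Let $G=F_n*_g$ have stable letter $t$. Every $\psi\in H^1(G;\R)$ satisfies
\[
\delta_1(\psi)\leq\delta_2(\psi)\leq\dots\leq\|\psi\|_T .
\]
Moreover $\delta_0(\psi)\leq\delta_1(\psi)$ if $b_1(G)\geq2$, and $\delta_0(\psi)-|\psi(t)|\leq\delta_1(\psi)$ if $b_1(G)=1$. If $\ker\psi$ is finitely generated, then equality holds throughout.
\end{mainthm}

The proof in \cite{FK18} identifies Linnell's skew-field of a locally free group with Cohn's universal field of fractions, carries the resulting specialisations through a cyclic extension, and controls degrees of Dieudonn\'e determinants under specialisation by a triple induction. It quotes monotonicity from \cite{Har06}, and treats fibred classes separately, using \cite{McM02} and the result of Geoghegan--Mihalik--Sapir--Wise \cite{GMSW01} that their kernels are free. Kielak and Sun \cite[Theorem 6.5]{KS} proved a version for twisted Alexander norms, in which universality enters through the hypothesis that the fibre is a Lewin group. More recently, Jaikin-Zapirain, Kudlinska and S\'anchez-Peralta \cite{JKS26} identified the Thurston norm of an $F_n$-by-$\Z$ group with a splitting complexity. We use none of these results.

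Our proof runs as follows. For a primitive class with kernel $K$, the quantities to be compared are, up to a common additive constant, the dimensions of one $\Z K$-module $W$ over various skew-fields. We show in Proposition \ref{lifting} that linear independence passes from the skew-field of a smaller quotient of $K$ to that of a larger one. Applied to the relations of $W$ together with a complementary set of vectors, this gives all the inequalities. When $K$ is finitely generated, so is $W$, and applying the proposition to relations alone gives the opposite inequalities.

The closest earlier argument is Harvey's proof of monotonicity \cite[Theorem 2.2]{Har06}, which extends a result of Cochran on knots \cite{Coc04}. She maps a wedge of circles to the infinite cyclic cover and applies a lemma of Strebel \cite{Str74} to the relative chain complex; our completion of the relations to a basis is the algebraic form of her idea. Her argument passes from the group ring to its skew-field by flatness, which fails in the presence of non-abelian free subgroups. We avoid that step with Lemma \ref{augmentation}, a form of Strebel's lemma whose conclusion already holds over the skew-field. This lemma is essentially the known bound for $L^2$-Betti numbers by mod $p$ Betti numbers (see Farber \cite[\S11]{Far98} and Ershov--L\"uck \cite{EL14}), and the short proof we include is L\"uck's approximation argument \cite{Lue94}. Related $L^2$-versions of Strebel's lemma were used by Cha--Orr \cite{CO12} and Friedl--L\"uck \cite{FL19}. Our contribution is to observe that these two ideas together yield the whole theorem.

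The only deep result we quote is Linnell's theorem that the relevant division closures are skew-fields, which is needed already to define $\|\cdot\|_T$. The results of \cite{FK18} on the Bieri--Neumann--Strebel invariant are independent of Theorem \ref{main}, and we do not discuss them.

\section{Preliminaries}

Modules are left modules, matrices act on row vectors from the right, and $0\in\N$.

\subsection{Descending HNN extensions}

Fix $n\geq1$, a basis $s_1,\dots,s_n$ of $F_n$, and a monomorphism $g\colon F_n\to F_n$. Put
\begin{equation}\label{presentation}
G=F_n*_g=\langle s_1,\dots,s_n,t\mid s_i\,t\,g(s_i)^{-1}t^{-1},\ 1\leq i\leq n\rangle
\end{equation}
and $\Sc=\{s_1,\dots,s_n,t\}$. Let $\phi\colon G\to\Z$ send $t$ to $1$ and $F_n$ to $0$. Its kernel is the increasing union of the groups $t^iF_nt^{-i}$, and so is non-trivial and locally free.

The rational derived series is given by $G_r^0=G$ and
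\[
G_r^{k+1}=\ker\big(G_r^k\to H_1(G_r^k;\Q)\big).
\]
We write $\Gamma_k=G/G_r^{k+1}$ for $k\in\N$, and $\Gamma_\infty=G$. For $k\in\N$ the group $\Gamma_k$ is torsion-free and solvable, and the kernel of $\Gamma_{k+1}\to\Gamma_k$ is torsion-free abelian. The kernel of $\Gamma_\infty\to\Gamma_k$ lies in $\ker\phi$, and hence is locally free.

\subsection{Linnell's skew-fields}

For a group $\Gamma$, let $\D(\Gamma)$ be the division closure of $\Q\Gamma$ in the algebra of operators affiliated to the von Neumann algebra of $\Gamma$. Linnell \cite{Lin93} proved that $\D(\Gamma)$ is a skew-field if $\Gamma$ is torsion-free and has a locally free normal subgroup with solvable quotient; see also \cite[Theorem 10.19 and Lemma 10.39]{Lue02}. This covers every subgroup of every $\Gamma_k$. For such a group $\Gamma$ we use two standard properties of the construction \cite[Chapters 8 and 10]{Lue02}.

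\begin{enumerate}
\item[(D1)] If $N\leq\Gamma$, then $\D(N)\subseteq\D(\Gamma)$. An $r\times r$ matrix over $\Z\Gamma$ which acts injectively on $\ell^2(\Gamma)^r$ is invertible over $\D(\Gamma)$.
\item[(D2)] Let $N$ be normal in $\Gamma$ with $\Gamma/N$ solvable, and let $T$ be a transversal. Then $\D(N)$ and $\Gamma$ generate a crossed product
\[
\D(N)*(\Gamma/N)=\bigoplus_{q\in T}\D(N)q\cong\D(N)\otimes_{\Z N}\Z\Gamma
\]
inside $\D(\Gamma)$, and $\D(\Gamma)$ is its Ore localisation. In particular, finitely many elements of $\D(\Gamma)$ have a common left denominator in this subring.
\end{enumerate}
The Ore condition in (D2) is Tamari's theorem \cite{Tam57}. Taking $N=1$, we see that for solvable $\Gamma$ the skew-field $\D(\Gamma)$ is the Ore localisation of $\Z\Gamma$.

\subsection{Degrees}

Let $k\in\N\cup\{\infty\}$ and $N=\ker(\Gamma_k\to\Gamma_0)$. For $\psi\in H^1(G;\R)=\operatorname{Hom}(\Gamma_0,\R)$ and a non-zero $a\in\D(N)*\Gamma_0$, put
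\[
\deg_\psi a=\max\psi(\supp a)-\min\psi(\supp a).
\]
This is the width of the Newton polytope of $a$ in the direction $\psi$. It is additive on products, and so by (D2) it extends to a homomorphism $\deg_\psi\colon\D(\Gamma_k)^\times\to\R$. For fixed $a$, the function $\psi\mapsto\deg_\psi a$ is continuous, and it is \emph{homogeneous} in the sense that $\deg_{\lambda\psi}a=|\lambda|\deg_\psi a$ for $\lambda\in\R$.

We call $\psi$ \emph{primitive} if it is an epimorphism $G\to\Z$. In this case we always write
\[
K=\ker\psi,\qquad L_k=\operatorname{im}(K\to\Gamma_k),\qquad \D_k=\D(L_k).
\]
Choose $z\in G$ with $\psi(z)=1$. By (D2), $\D(\Gamma_k)$ is the Ore localisation of the twisted Laurent polynomial ring
\begin{equation}\label{laurent}
\D_k[z^{\pm1}]=\D_k\otimes_{\Z K}\Z G .
\end{equation}
On this ring $\deg_\psi$ is the highest exponent of $z$ minus the lowest. Indeed, both degrees extend to homomorphisms on $\D(\Gamma_k)^\times$, and they agree on the non-zero elements of $\D(N)*\Gamma_0$, which generate this group.

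\subsection{The semi-norms}

Let $C_*$ be the cellular chain complex of the universal cover of the presentation complex of \eqref{presentation}, that is, of the mapping torus of $g$. We check in Lemma \ref{torsion} that $\D(\Gamma_k)\otimes_{\Z G}C_*$ is acyclic. Let $\tau_k\in\D(\Gamma_k)^\times$ represent its Reidemeister torsion, computed with the Dieudonn\'e determinant and with the second differential contributing to the numerator. It is well defined up to commutators and elements of $\pm\Gamma_k$. Therefore
\[
x_k(\psi)=\deg_\psi\tau_k\qquad(k\in\N\cup\{\infty\})
\]
is a well-defined, continuous and homogeneous function on $H^1(G;\R)$.

The element $\tau_\infty$ represents the image of the negative of the universal $L^2$-torsion, and its Newton polytope is by definition the $L^2$-torsion polytope of \cite{FL17}. The definition in \cite{FK18} thus reads as follows.

\begin{dfn}
The \emph{Thurston semi-norm} of $G$ is $\|\psi\|_T=x_\infty(\psi)$.
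\end{dfn}

\begin{dfn}[Harvey]
For $k\in\N$ and $\psi$ primitive, put
\[
\delta_k(\psi)=\dim_{\D_k}H_1(G;\D_k[z^{\pm1}])=\dim_{\D_k}H_1(K;\D_k).
\]
The \emph{$k$-th Alexander semi-norm} is the continuous homogeneous extension of $\delta_k$ to $H^1(G;\R)$.
\end{dfn}

The second equality is Shapiro's lemma. Proposition \ref{module}(2) below shows that these dimensions are finite and that the extension exists. The function $\delta_0$ is McMullen's Alexander semi-norm \cite[Proposition 5.12]{Har05}.

\section{The invariants as dimensions}

In this section we express all the semi-norms through a single module. The computations are standard (compare \cite{FL19,FK18,Har05}), and we give them in full.

Write $e_s$, $s\in\Sc$, for the basis of $C_1$. By Fox calculus, $C_*$ is
\[
0\to\Z G^n\xrightarrow{\ A\ }\Z G^{\Sc}\xrightarrow{\ e_s\mapsto s-1\ }\Z G\to0,
\]
where $A$ is the Jacobian of \eqref{presentation}. Let $A_s$ be the square matrix obtained by deleting the column of $s$. Then $A_t=\Id-tJ$, where $J=(\partial g(s_i)/\partial s_j)$ has entries in $\Z F_n$.

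\begin{lem}\label{torsion}
Let $k\in\N\cup\{\infty\}$. The complex $\D(\Gamma_k)\otimes_{\Z G}C_*$ is acyclic. If $s\in\Sc$ is non-trivial in $\Gamma_k$, then $A_s$ is invertible over $\D(\Gamma_k)$, and we may take
\[
\tau_k=\det(A_s)\,(s-1)^{-1}.
\]
\end{lem}

\begin{proof}
Work over $\D(\Gamma_k)$. For $s$ as in the statement, $e_s$ and $C_0$ span an acyclic subcomplex with differential $s-1$, and the quotient complex has the single differential $A_s$. So the whole complex is acyclic if and only if $A_s$ is invertible, and the formula is then the multiplicativity of torsion \cite[Theorem 3.1]{Mil66}.

It remains to see that $A_t$ is invertible. Otherwise $v=vtJ$ for some row vector $v\neq0$. Clearing denominators in \eqref{laurent}, with $\psi=\phi$ and $z=t$, we may take the entries of $v$ to be Laurent polynomials in $t$. The lowest power of $t$ occurring in $v$ does not occur in $vtJ$, a contradiction.
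\end{proof}

Now let $\psi$ be primitive. Choose $s\in\Sc$ with $m=|\psi(s)|\neq0$, and put
\[
W=\coker(A_s\colon\Z G^n\to\Z G^n).
\]
We regard $A_s$ as a map between free $\Z K$-modules of infinite rank, and $W$ as a $\Z K$-module.

\begin{prop}\label{module}
For every $k\in\N\cup\{\infty\}$ the following hold.
\begin{enumerate}
\item The map $\D_k\otimes_{\Z K}A_s$ is injective, and
\[
\dim_{\D_k}\D_k\otimes_{\Z K}W=x_k(\psi)+m.
\]
\item The dimension of $H_1(K;\D_k)$ is $x_k(\psi)$ if $L_k\neq1$, and $x_k(\psi)+1$ if $L_k=1$.
\item If $K$ is finitely generated, then $W$ is a finitely generated $\Z K$-module.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{laurent}, the map in question is multiplication by $A_s$ on $R^n$, where $R=\D_k[z^{\pm1}]$. It is injective by Lemma \ref{torsion}. Euclid's algorithm makes $A_s$ triangular by row operations over $R$, which preserve the cokernel and, up to sign, the determinant. The diagonal entries $a_i$ are non-zero, so the cokernel has a filtration with quotients $R/Ra_i$. Its dimension is therefore
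\[
\sum_i\deg_\psi a_i=\deg_\psi\det A_s=x_k(\psi)+\deg_\psi(s-1)=x_k(\psi)+m.
\]

(2) The cokernel of $A$ is the augmentation ideal $I_G$, with $e_s$ corresponding to $s-1$. Hence
\[
W\cong I_G/\Z G(s-1)=\ker\big(\Z[G/\langle s\rangle]\to\Z\big).
\]
Since $K$ acts freely on $G/\langle s\rangle$ with $m$ orbits, we have an exact sequence
\begin{equation}\label{sequence}
0\to W\to\Z K^m\to\Z\to0
\end{equation}
in which every basis vector of $\Z K^m$ maps to $1$. Tensoring gives the exact sequence
\[
0\to H_1(K;\D_k)\to\D_k\otimes_{\Z K}W\to\D_k^m\to H_0(K;\D_k)\to0.
\]
The last term is zero if $L_k\neq1$ and one-dimensional otherwise. Now use (1).

(3) By \eqref{sequence} we have $W\cong I_K\oplus\Z K^{m-1}$, and $I_K$ is generated by the elements $h-1$ with $h$ in a generating set of $K$.
\end{proof}

\section{Comparing the Thurston and Alexander norms}

In this section we show that linear independence lifts along the maps $L_{j+1}\to L_j$ and $L_\infty\to L_j$, and deduce the theorem. Given a free $\Z\Gamma$-module $V$ and a ring homomorphism $\Z\Gamma\to R$, we call a family in $V$ \emph{independent over $R$} if its image in $R\otimes_{\Z\Gamma}V$ is $R$-linearly independent. For $R=\Z$ the homomorphism is the augmentation.

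\begin{lem}\label{augmentation}
Let $N$ be locally free or torsion-free abelian, and let $V$ be a free $\Z N$-module. A family in $V$ which is independent over $\Z$ is independent over $\D(N)$.
\end{lem}

\begin{proof}
We may assume that the family is finite, say of size $r$. Selecting $r$ suitable coordinates, we obtain an $r\times r$ matrix $M$ over $\Z N$ whose augmentation $\overline M$ has non-zero determinant. It suffices to show that $M$ is invertible over $\D(N)$. By (D1) we may assume that $N$ is finitely generated, and we need only show that $M$ acts injectively on $\ell^2(N)^r$.

Choose a prime $p$ not dividing $\det\overline M$. As $N$ is free or free abelian, it has a descending chain of normal subgroups $N_i$ with trivial intersection such that each $Q_i=N/N_i$ is a finite $p$-group. Let $M_i$ be the integer matrix by which $M$ acts on $(\Z Q_i)^r$. The augmentation ideal of $\mathbb F_pQ_i$ is nilpotent and $\overline M$ is invertible modulo $p$, so $M_i$ is invertible modulo $p$. Thus $\det M_i$ is a non-zero integer, and for $0<\varepsilon<1$ we get
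\begin{equation}\label{logdet}
\tr\log(M_iM_i^*+\varepsilon)\geq\log\big((\det M_i)^2\big)\geq0.
\end{equation}

Let $c$ be the sum of the absolute values of all coefficients in $MM^*$. The spectra of $MM^*$ and of all $M_iM_i^*$ lie in $[0,c]$. Let $\tr_N$ be the von Neumann trace; on a matrix over the group ring it is the sum of the coefficients of $1$ in the diagonal entries. Since $\bigcap N_i=1$, every polynomial $f$ satisfies
\[
|Q_i|^{-1}\tr f(M_iM_i^*)=\tr_Nf(MM^*)\quad\text{for all large }i.
\]
Approximating $\log(x+\varepsilon)$ by polynomials uniformly on $[0,c]$, we deduce from \eqref{logdet} that
\[
0\leq\tr_N\log(MM^*+\varepsilon)\leq\kappa\log\varepsilon+r\log(c+1),
\]
where $\kappa$ is the trace of the orthogonal projection onto $\ker M=\ker MM^*$. Letting $\varepsilon\to0$ gives $\kappa=0$, and so $\ker M=0$.
\end{proof}

\begin{prop}\label{lifting}
Let $\psi$ be primitive, let $j\in\N$ and $k\in\{j+1,\infty\}$, and let $V$ be a free $\Z K$-module. A family $(v_i)$ in $V$ which is independent over $\D_j$ is independent over $\D_k$.
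\end{prop}

\begin{proof}
Replace $V$ by the free $\Z L_k$-module $\Z L_k\otimes_{\Z K}V$. The group
\[
N=\ker(L_k\to L_j)=\ker(\Gamma_k\to\Gamma_j)
\]
is torsion-free abelian or locally free. Let $T$ be a transversal for $N$ in $L_k$, and let $R=\bigoplus_{q\in T}\D(N)q$ be the crossed product of (D2). Then $V$ is free over $\Z N$, and
\[
\Z\otimes_{\Z N}V=\Z L_j\otimes_{\Z L_k}V,\qquad
\D(N)\otimes_{\Z N}V=R\otimes_{\Z L_k}V.
\]
The family $(v_i)$ is independent over $\Z L_j\subseteq\D_j$. By the first identification, the family $(qv_i)_{q\in T,\,i}$ in the $\Z N$-module $V$ is independent over $\Z$. By Lemma \ref{augmentation} it is independent over $\D(N)$. By the second identification, $(v_i)$ is independent over $R$. Clearing denominators, we see that it is independent over the Ore localisation $\D_k$ of $R$.
\end{proof}

\begin{thm}[Funke--Kielak]\label{main}
Let $G=F_n*_g$ have stable letter $t$. Every $\psi\in H^1(G;\R)$ satisfies
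\[
\delta_1(\psi)\leq\delta_2(\psi)\leq\dots\leq\|\psi\|_T .
\]
Moreover $\delta_0(\psi)\leq\delta_1(\psi)$ if $b_1(G)\geq2$, and $\delta_0(\psi)-|\psi(t)|\leq\delta_1(\psi)$ if $b_1(G)=1$. If $\ker\psi$ is finitely generated, then equality holds throughout.
\end{thm}

\begin{proof}
We first prove that
\begin{equation}\label{chain}
x_0(\psi)\leq x_1(\psi)\leq\dots\leq x_\infty(\psi),
\end{equation}
with equalities if $\ker\psi$ is finitely generated.

\smallskip\noindent\textbf{Step 1: primitive classes.}
Let $W$ be as in Proposition \ref{module}, and put
\[
d_k=\dim_{\D_k}\D_k\otimes_{\Z K}W=x_k(\psi)+m.
\]
Fix $j\in\N$ and $k\in\{j+1,\infty\}$.

Let $V=\Z G^n$, and let $(u_i)$ be the image under $A_s$ of a $\Z K$-basis of $V$, so that $W$ is the quotient of $V$ by the span of the $u_i$. By Proposition \ref{module}(1), the family $(u_i)$ is independent over $\D_j$. Add $d_j$ elements of $V$ to obtain a basis of $\D_j\otimes_{\Z K}V$. By Proposition \ref{lifting}, the enlarged family is independent over $\D_k$. The added elements are therefore linearly independent in $\D_k\otimes_{\Z K}W$, and so $d_j\leq d_k$.

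If $K$ is finitely generated, Proposition \ref{module}(3) allows us to write $W=\Z K^r/U$ with $r$ finite. The image of $U$ spans a subspace of $\D_j^r$ of dimension $r-d_j$, so $U$ contains $r-d_j$ elements which are independent over $\D_j$. By Proposition \ref{lifting} they are independent over $\D_k$. Thus $r-d_j\leq r-d_k$, and so $d_j=d_k$.

\smallskip\noindent\textbf{Step 2: real classes.}
The inequalities \eqref{chain} extend to all $\psi$ by homogeneity and continuity. Suppose that $\ker\psi$ is finitely generated. Since $G/\ker\psi$ is free abelian of finite rank, $\psi$ is a limit of rational classes vanishing on $\ker\psi$. The kernel of such a class contains $\ker\psi$ with finitely generated quotient, and so is finitely generated. Hence the equalities also pass to $\psi$.

\smallskip\noindent\textbf{Step 3: from $x_k$ to $\delta_k$.}
We use Proposition \ref{module}(2). If $b_1(G)\geq2$, then for every primitive class each $L_k$ maps onto $L_0\cong\Z^{b_1(G)-1}\neq1$. So $\delta_k=x_k$ for all $k\in\N$, and the theorem is \eqref{chain}.

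If $b_1(G)=1$, we may assume by homogeneity that $\psi=\phi$. Then $L_0=1$, so
\[
\delta_0(\phi)-|\phi(t)|=x_0(\phi).
\]
If $L_1\neq1$, then $\delta_k(\phi)=x_k(\phi)$ for all $k\geq1$, and again the theorem is \eqref{chain}.

Finally, suppose that $L_1=1$. As $K=G_r^1$, this means that $H_1(K;\Q)=0$. The rational derived series then stabilises at $K$, so $L_k=1$ and $\delta_k(\phi)=0$ for all $k\in\N$. Since $L_\infty=K\neq1$, we have $\|\phi\|_T=\dim_{\D_\infty}H_1(K;\D_\infty)\geq0$, and the inequalities hold. No equality is claimed in this case, because a non-trivial locally free group with $H_1(K;\Q)=0$ is not finitely generated.
\end{proof}

\begin{rmk}
In \cite{FK18} the semi-norm $\delta_k$, for $k\geq1$, is also described as the width $x_k$ of a higher Alexander polytope. The two descriptions agree except in the last case of Step 3, where $\delta_k(\phi)=0$ and $x_k(\phi)=-1$. This case occurs, for example, when $g(F_n)\subseteq[F_n,F_n]$. By \eqref{chain}, the theorem holds with either description.
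\end{rmk}

\end{document}
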